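# Complete spectral programming and exceptional points of any order in a trapped ion with fixed dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order exceptional points (EPs) are usually obtained by matching the losses of a system to a special pattern, and a trapped ion has reached fourth order in this way. Here we prove that the losses need not be tuned. For any nonuniform losses that vary monotonically along a chain of $n$ levels, we determine exactly which complex spectra the detunings and nearest-neighbor drives can produce. Each such spectrum has a unique setting of these controls, and arbitrary all-to-all drives produce no further spectra apart from limiting cases. Every such chain therefore has an EP of order $n$, whose full $(2n-2)$-dimensional neighborhood is under coherent control. The EP couplings solve a convex problem, and the end-to-end EP signal grows as the loss is concentrated. For $^{40}\mathrm{Ca}^+$, one circularly polarized pump beam suffices for a sixth-order EP, with a peak signal at least 22 times that of the linear loss gradient. All results are analytical.

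---

At an exceptional point of order $n$ (EP$n$), $n$ eigenvalues of a non-Hermitian Hamiltonian merge and leave a single eigenvector [1]. Such a point generically requires $2n-2$ real conditions [2], and loops around it braid the eigenvalues [3]. Trapped ions offer both coherent drives and engineered loss for studying this structure. Chen *et al.* observed an EP3 in $^{171}\mathrm{Yb}^+$ [4]. Li *et al.* observed an EP4, and the merging of EP2s into it, in four sublevels of $^{40}\mathrm{Ca}^+$ [5]. This is the highest order we know of in a trapped ion.

Both experiments use a linear loss gradient. Li *et al.* point out that the dipole matrix elements constrain their loss rates, and they suggest a stronger magnetic field to gain general control. Theory reaches arbitrary order for special losses: the linear gradient [6,7], one lossy end site [8,9], and recursively doubled chains [10,11]. The closest result to ours is that of Arlinskii and Tsekanovskii [9], who showed that a chain with one lossy end site realizes every strictly decaying spectrum in exactly one way. For general losses, Fan's inequalities restrict the spectrum [12]. Their converse [13,14] uses couplings between all pairs of levels, whereas radiofrequency (RF) fields couple only adjacent Zeeman sublevels.

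Here, we solve the design problem for every monotone loss profile, using only adjacent couplings. We then give a convex construction of the EP$n$, compare the signals of different profiles, and apply the results to the ion of Ref. [5]. Proofs are in the Supplemental Material. We report no experiment or numerical simulation.

We consider $n\ge2$ levels with Hamiltonian

$$
H=A-i\Gamma=\begin{pmatrix}
\delta_1-i\gamma_1&J_1&&\\
J_1&\delta_2-i\gamma_2&\ddots&\\
&\ddots&\ddots&J_{n-1}\\
&&J_{n-1}&\delta_n-i\gamma_n
\end{pmatrix}.\tag{1}
$$

The losses $\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_n)$ are fixed. The real detunings $\delta_k$ and the couplings $J_k>0$ are the controls, and we call such an $H$ a *chain*. The losses are *monotone* if $\gamma_1\ge\dots\ge\gamma_n$ and $\gamma_1>\gamma_n$. We write $\bar\gamma$ for their mean and define

$$
d_k=\gamma_k-\bar\gamma,\qquad s_k=d_1+\dots+d_k .
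$$

Monotone losses have $s_k>0$ for $1\le k<n$.

**Theorem 1.** *Fix monotone losses. Let $E_j=\omega_j-i\kappa_j$ be $n$ complex numbers, not necessarily distinct, ordered so that $\kappa_1\ge\dots\ge\kappa_n$.*

*(a) There is a chain with this spectrum if and only if*

$$
\sum_{j=1}^k\kappa_j<\sum_{j=1}^k\gamma_j\quad(1\le k<n),\qquad \sum_{j=1}^n\kappa_j=\sum_{j=1}^n\gamma_j .\tag{2}
$$

*(b) The chain is unique. Its parameters are real-analytic functions of the coefficients of $p(E)=\prod_j(E-E_j)$, including at degeneracies.*

*(c) Every eigenvalue of multiplicity $m\ge2$ is an EP$m$.*

*(d) If $A$ is replaced by an arbitrary Hermitian matrix, the attainable spectra are exactly those satisfying (2) with $\le$ in place of $<$. All of them are attained by Eq. (1) with $J_k\ge0$.*

The frequencies $\omega_j$ are unrestricted. By part (d), no additional static drive can enlarge the set of spectra. The theorem of Ref. [9] corresponds to the case $\gamma_2=\dots=\gamma_n=0$.

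Since $s_k>0$, the choice $E_1=\dots=E_n=-i\bar\gamma$ satisfies (2). Thus **every monotone loss profile has exactly one EP$n$ at $E=-i\bar\gamma$**. It occurs with resonant drives, $\delta_k=0$, and needs no $\mathcal{PT}$ symmetry.

A common shift of all $\delta_k$ only changes the rotating frame. The remaining $2n-2$ controls are the amplitudes and frequencies of $n-1$ RF tones. They are smooth coordinates on the whole space of spectra around the EP$n$, so their number is minimal. Any collection of lower-order EPs with total order at most $n$ can be produced and merged into the EP$n$. Any loop of traceless spectra, after rescaling and a shift by $-i\bar\gamma$, corresponds to a unique closed loop of controls. In particular, every braid of $n$ eigenvalues is accessible.

For comparison, the Hamiltonian of Ref. [5] has no detunings, so its spectrum is symmetric under $E\to-E^*$. Even with independent control of every loss rate, it covers only three of the six spectral dimensions around the EP4. Theorem 1 covers all six with the losses untouched.

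To compute the EP couplings, we introduce a triangular array of real variables $T_{jk}$, $1\le j\le k\le n$, and the function

$$
F(T)=\sum_{j\le k<n}e^{T_{j,k+1}-T_{jk}}+\sum_{j<k\le n}e^{T_{j+1,k}-T_{jk}}+\sum_{k=1}^n d_kT_{kk}.\tag{3}
$$

The exponential terms form Givental's phase function for the Toda lattice. Its relation to nilpotent tridiagonal matrices and its convexity are known [15–17]. We use it with the losses prescribed and the couplings unknown.

**Theorem 2.** *Let the losses, monotone or not, satisfy $s_k>0$ for $1\le k<n$.*

*(a) With $T_{11}=0$, the function $F$ is strictly convex and has a unique minimizer. At this minimizer, the chain with $\delta_k=0$ and $J_k^2=e^{T_{k+1,k+1}-T_{kk}}$ has an EP$n$.*

*(b) For this chain, the product $J_1\cdots J_{n-1}$ is a nondecreasing function of each $s_k$.*

The product in part (b) is directly observable. At the EP$n$, the end-to-end amplitude is

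$$
\langle n|e^{-iHt}|1\rangle=J_1\cdots J_{n-1}\,\frac{(-it)^{n-1}}{(n-1)!}\,e^{-\bar\gamma t}.\tag{4}
$$

A factor $t^{n-1}$ can only come from a Jordan block of size $n$. This time dependence therefore identifies the order without assuming a model for $H$. We call the squared modulus of Eq. (4) the *signal*. It peaks at $t=(n-1)/\bar\gamma$ with the value

$$
P_{\max}=\left[\frac{(n-1)^{n-1}}{(n-1)!}\right]^2e^{-2(n-1)}\prod_{k=1}^{n-1}\frac{J_k^2}{\bar\gamma^2}.\tag{5}
$$

At fixed $\bar\gamma$, moving loss toward level 1 can only increase the signal.

For $C>0$ and $\nu\ge0$, a family of monotone profiles can be solved in closed form:

$$
s_k=\frac{Ck(n-k)}{2k+\nu},\qquad
J_k^2=\frac{C^2k(n-k)(k+\nu)(k+n+\nu)}{(2k+\nu)^2\,[(2k+\nu)^2-1]}.\tag{6}
$$

Its two ends are the known solutions:

- The limit $\nu\to\infty$ with $C/\nu=\bar\gamma/(n-1)$ is the linear gradient with $\gamma_n=0$. It gives $P_{\max}=e^{-2(n-1)}$.
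- The choice $\nu=0$, $C=2\bar\gamma$ is a single lossy end level. It gives $P_{\max}\sim n^{-3/2}/(2\sqrt\pi)$ for large $n$.

The exponential suppression of the signal is thus a feature of the linear gradient and can be avoided. Nonnegative losses obey $s_k\le(n-k)\bar\gamma$, so the single lossy level is optimal among the passive chains of Theorem 2. Wiersig recently proved that rank-one loss maximizes a different quantity, the spectral response strength [18]. Theorem 2(b) also compares profiles of higher rank, which are the ones that optical pumping usually supplies.

For the ion, consider a manifold of angular momentum $j\ge1$, with $n=2j+1$ levels of magnetic quantum number $m=k-j-1$. A laser pumps it to a short-lived manifold of angular momentum $j-1$, with polarization fractions $\epsilon_++\epsilon_\pi+\epsilon_-=1$. In the loss model of Ref. [5], the Clebsch–Gordan coefficients give

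$$
\gamma_k=\frac{3\bar\gamma\,[\epsilon_+(n-k)(n-k-1)+2\epsilon_\pi(n-k)(k-1)+\epsilon_-(k-1)(k-2)]}{(n-1)(n-2)}.\tag{7}
$$

Theorem 1 applies whenever $\epsilon_+\ge\epsilon_\pi\ge\epsilon_-$ and the three are not all equal. Theorem 2 applies on the larger range $\epsilon_+>1/3>\epsilon_-$, within which pure $\sigma^+$ light maximizes the signal. The linear gradient requires $\epsilon_\pi=1/3$ exactly. In our scheme, a static polarization error within these ranges only moves the EP$n$ to other RF amplitudes.

The $D_{5/2}$ manifold of $^{40}\mathrm{Ca}^+$ has $n=6$. One $\sigma^+$ beam at 854 nm produces the monotone losses

$$
(\gamma_1,\dots,\gamma_6)=\tfrac{3}{10}\bar\gamma\,(10,6,3,1,0,0).\tag{8}
$$

Five RF tones then give an EP6 and control its full ten-dimensional neighborhood. The two-beam polarization of Ref. [5], applied to all six levels, gives the linear gradient and $P_{\max}=e^{-10}\approx4.5\times10^{-5}$. Comparison with Eq. (6) proves that the single beam gives a peak **more than 22 times larger**, that is, $P_{\max}>10^{-3}$.

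On the four levels used in Ref. [5], the same beam gives losses $\gamma_0(3,1,0,0)$. The EP4 then lies at

$$
(J_1^2,J_2^2,J_3^2)=\gamma_0^2\left(\frac{2\sqrt{13}-2}{3},\ \frac{32-8\sqrt{13}}{3},\ 2\sqrt{13}-7\right).\tag{9}
$$

In conclusion, a fixed monotone loss profile and adjacent drives produce every spectrum that any static Hermitian drive could produce with those losses, including an EP of maximal order. The dipole constraint of Ref. [5] therefore obstructs neither higher orders nor control of the spectrum around them. The theorems hold for any system described by Eq. (1), including coupled resonators and superconducting circuits. They prescribe the spectrum and Jordan form, and the eigenvectors then follow. The EP$n$ also retains its usual sensitivity to control errors, and the sixth-order proposal remains to be tested in the laboratory.

## Supplemental Material

### Theoretical Details

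*Two lemmas.—* The losses are monotone throughout the proof of Theorem 1.

**Lemma 1.** *If $X$ commutes with both $\Gamma$ and the matrix $A$ of a chain, then $X$ is a multiple of the identity.*

*Proof.* Choose $r$ with $\gamma_r>\gamma_{r+1}$. The projector $Q$ onto the first $r$ levels is a polynomial in $\Gamma$. Hence $X$ commutes with $QA(1-Q)=J_r|r\rangle\langle r+1|$ and with $(1-Q)AQ=J_r|r+1\rangle\langle r|$.

The first relation gives $X|r\rangle=c|r\rangle$ with $c=\langle r+1|X|r+1\rangle$. The second then gives $X|r+1\rangle=c|r+1\rangle$. The kernel of $X-c$ is invariant under $A$ and contains two adjacent levels. Since every $J_k$ is nonzero, it contains all levels. ∎

**Lemma 2.** *Let $H=A-i\Gamma$ and $H'=A'-i\Gamma$ with $A,A'$ Hermitian, and let $X$ be upper triangular. If $\mathrm{tr}[X^\dagger(XH'-HX)]$ is real, then $X$ commutes with $\Gamma$.*

*Proof.* The traces $\mathrm{tr}(X^\dagger XA')$ and $\mathrm{tr}(X^\dagger AX)$ are real, so

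$$
\mathrm{Im}\,\mathrm{tr}[X^\dagger(XH'-HX)]=\sum_{j\le k}(\gamma_j-\gamma_k)|X_{jk}|^2 .
$$

Every term is nonnegative. If the sum vanishes, then $(\gamma_j-\gamma_k)X_{jk}=0$ for all $j,k$. ∎

*Necessity of the inequalities.—* The trace of $H$ gives the equality in (2). By Schur's theorem, $H$ has a $k$-dimensional invariant subspace carrying the eigenvalues $E_1,\dots,E_k$. Its orthogonal projector $\Pi$ has $0\le\Pi_{jj}\le1$ and trace $k$. Therefore

$$
\sum_{j\le k}\kappa_j=\mathrm{tr}(\Pi\Gamma)\le\sum_{j\le k}\gamma_j .
$$

This is Fan's inequality [12], and it holds for any Hermitian $A$.

Suppose equality holds for a chain and some $k<n$. Then $\Pi$ maximizes $\mathrm{tr}(\Pi\Gamma)$ among orthogonal projectors of rank $k$. Differentiating along $e^{tY}\Pi e^{-tY}$, for every anti-Hermitian $Y$, gives $[\Pi,\Gamma]=0$. The range of $\Pi$ is then invariant under the Hermitian matrix $A=H+i\Gamma$, so $[\Pi,A]=0$. This contradicts Lemma 1.

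*Jordan form and uniqueness.—* Let $K$ be the matrix with columns $|1\rangle,H|1\rangle,\dots,H^{n-1}|1\rangle$. It is upper triangular with positive diagonal $1,J_1,J_1J_2,\dots$. By the Cayley–Hamilton theorem,

$$
H=KC_pK^{-1},\tag{S1}
$$

where $C_p$ is the companion matrix of $p(E)=\det(E-H)$. A companion matrix has one Jordan block for each distinct eigenvalue, which proves part (c).

Let two chains $H,H'$ have the same losses and the same $p$. The matrix $X=KK'^{-1}$ is upper triangular with positive diagonal, and it satisfies $X|1\rangle=|1\rangle$ and $HX=XH'$. Lemma 2 gives $[X,\Gamma]=0$. Hence $AX=XA'$ and $X^\dagger A=A'X^\dagger$.

It follows that $X^\dagger X$ commutes with $A'$ and $\Gamma$. Lemma 1 and $X|1\rangle=|1\rangle$ then give $X^\dagger X=1$. A triangular unitary matrix with positive diagonal is the identity, so $H=H'$.

*Nonsingular dependence on the controls.—* Let $\Phi$ map $(\boldsymbol\delta,\boldsymbol J)\in\mathbb R^n\times(0,\infty)^{n-1}$ to $p$. It takes values in the real affine space $\mathcal V$ of monic polynomials of degree $n$ whose $E^{n-1}$ coefficient has imaginary part $\mathrm{tr}\,\Gamma$. Both spaces have real dimension $2n-1$. We show that the derivative of $\Phi$ is invertible, by a commutator argument similar in spirit to that of Ref. [19].

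Suppose a variation $\dot A$ of the controls gives $\dot p=0$. Differentiating (S1) yields

$$
\dot A=XH-HX,\qquad X=\dot KK^{-1}.
$$

Here $X$ is upper triangular with real diagonal and $X_{11}=0$. The diagonal entries of this equation read

$$
\dot\delta_k=J_kX_{k,k+1}-J_{k-1}X_{k-1,k},
$$

with out-of-range terms omitted. By induction, every $X_{k,k+1}$ is real. Since $\dot A$ is real and tridiagonal, $\mathrm{tr}(X^\dagger\dot A)$ is real.

Lemma 2 now gives $[X,\Gamma]=0$, so $\dot A=[X,A]$. Taking the adjoint gives $\dot A=-[X^\dagger,A]$. Thus $X+X^\dagger$ commutes with $A$ and $\Gamma$, and it vanishes by Lemma 1 and $X_{11}=0$. As $X$ is triangular with real diagonal, $X=0$ and $\dot A=0$.

By the inverse function theorem, $\Phi$ has an open image and a real-analytic inverse. Together with uniqueness, this proves part (b).

*Existence.—* Let $\mathcal U\subset\mathcal V$ be the set of polynomials whose roots satisfy (2). It is open because roots depend continuously on coefficients. It is connected because moving every root along a straight line to $-i\bar\gamma$ preserves (2). The image of $\Phi$ is a nonempty open subset of $\mathcal U$, so it suffices to show that it is closed in $\mathcal U$.

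Take a sequence of chains whose polynomials converge to some $p\in\mathcal U$. The real part of $\mathrm{tr}\,H^2$ gives

$$
\sum_k\delta_k^2+2\sum_kJ_k^2=\sum_k\gamma_k^2+\mathrm{Re}\sum_jE_j^2 .\tag{S2}
$$

The controls are therefore bounded. A subsequence converges to a matrix of the form (1), with $J_k\ge0$ and characteristic polynomial $p$.

If some $J_k$ vanished, the first $k$ levels would decouple. Then $k$ of the decay rates would sum to $\gamma_1+\dots+\gamma_k$, contradicting (2). So the limit is a chain, which proves part (a).

For part (d), Fan's inequality gives necessity. Conversely, take a spectrum satisfying the non-strict inequalities and move it slightly toward $-i\bar\gamma$. It then satisfies (2) and is realized by a chain. As the displacement tends to zero, (S2) supplies a convergent subsequence, whose limit has $J_k\ge0$ and the required spectrum. This completes the proof of Theorem 1. ∎

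The proof also gives a procedure. Start from any chain and choose a smooth path $p(t)$ in $\mathcal U$ to the target. The controls obey $(\dot{\boldsymbol\delta},\dot{\boldsymbol J})=(D\Phi)^{-1}\dot p$, and this equation meets no singularity along the path.

Finally, let $\sigma=\mathrm{diag}((-1)^k)$. The chain $-\sigma H^*\sigma$ has the same losses and couplings as $H$, opposite detunings, and eigenvalues $-E_j^*$. By uniqueness, $\boldsymbol\delta=0$ exactly when the spectrum is symmetric under $E\to-E^*$.

*Convex construction.—* We now assume only $s_k>0$. Regard the pairs $(j,k)$ as vertices of a connected graph $G_n$. Its directed edges $(j,k)\to(j,k+1)$ and $(j,k)\to(j+1,k)$ correspond to the exponentials in Eq. (3), which we call their weights.

The Hessian $\Lambda$ of $F$ is the weighted Laplacian of the underlying undirected graph. It is positive definite once $T_{11}$ is fixed. The linear term of $F$ equals $\sum_{k<n}s_k(T_{kk}-T_{k+1,k+1})$.

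Consider a ray in a direction $\tau\ne0$ with $\tau_{11}=0$. If $\tau$ increases along some edge, $F$ grows exponentially on the ray. Otherwise $\tau_{kk}$ is nonincreasing in $k$. In that case $\tau_{nn}<0$, because every vertex lies on a directed path from $(1,1)$ to $(n,n)$, and the linear term tends to $+\infty$.

Thus $F$ is strictly convex and diverges along every ray, so it has a unique minimizer. Since $F$ is invariant under a common shift of all $T_{jk}$, its derivative with respect to $T_{11}$ also vanishes there.

For $\boldsymbol\delta=0$, the tridiagonal matrix $M=iH-\bar\gamma$ has diagonal $d_k$, and its opposite off-diagonal entries have products $-J_k^2$. Its characteristic polynomial $q_n$ depends only on these data:

$$
q_k(x)=(x-d_k)q_{k-1}(x)+J_{k-1}^2q_{k-2}(x),\qquad q_0=1,\quad q_1=x-d_1.\tag{S3}
$$

We show by induction that $q_n=x^n$ at any stationary point of $F$, for any real $d_k$. This is the known factorization underlying Refs. [15,17], included for completeness. For $n=1$, stationarity says $d_1=0$.

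For $n>1$, let $h_k$ and $v_k$ be the weights of $(k,k)\to(k,k+1)$ and $(k,k+1)\to(k+1,k+1)$, and put $h_n=v_0=0$. Stationarity at $(k,k)$ gives $d_k=h_k-v_{k-1}$, and by definition $J_k^2=h_kv_k$.

Let $L$ have columns $|k\rangle+|k+1\rangle$ and let $R$ have rows $h_k\langle k|-v_k\langle k+1|$, for $1\le k<n$. Both products are tridiagonal:

- $LR$ has diagonal $d_k$ and off-diagonal products $-J_k^2$.
- $RL$ has diagonal $d_k'=h_k-v_k$ and off-diagonal products $-v_kh_{k+1}=-e^{T_{k+1,k+2}-T_{k,k+1}}$.

Deleting the diagonal vertices of $G_n$ leaves a copy of $G_{n-1}$, whose diagonal vertices are $(k,k+1)$. The stationarity conditions on this copy are those of Eq. (3) with $d_k'$ in place of $d_k$. By induction, $\det(x-RL)=x^{n-1}$, and therefore

$$
q_n=\det(x-LR)=x\det(x-RL)=x^n .
$$

Equation (S1) does not require monotone losses, so this degeneracy is an EP$n$. This proves Theorem 2(a).

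*Monotonicity of the signal.—* The minimizer depends smoothly on $\boldsymbol s$ by the implicit function theorem. Let $\mathbf e_k$ be the indicator vector of the vertex $(k,k)$. Differentiating $\nabla F=0$ gives $\Lambda\,\partial T/\partial s_k=\mathbf e_{k+1}-\mathbf e_k$.

Let $\varphi$ solve $\Lambda\varphi=\mathbf e_n-\mathbf e_1$. Since $\ln\prod_lJ_l^2=T_{nn}-T_{11}$ and $\Lambda$ is symmetric,

$$
\frac{\partial}{\partial s_k}\ln\prod_lJ_l^2=\varphi_{k+1,k+1}-\varphi_{kk}.
$$

We show that this is nonnegative by a standard argument for planar resistor networks [20]. Suppose instead that $\varphi_{kk}>c>\varphi_{k+1,k+1}$.

Let $S$ be the connected component of $\{\varphi>c\}$ containing $(k,k)$. The sum of $\Lambda\varphi$ over $S$ is a sum of positive terms, one for each edge between $S$ and its complement. Hence $S$ contains $(n,n)$. Likewise, the component of $\{\varphi<c\}$ containing $(k+1,k+1)$ contains $(1,1)$.

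We obtain two vertex-disjoint paths, one from $(1,1)$ to $(k+1,k+1)$ and one from $(k,k)$ to $(n,n)$. This is impossible for $k=1$ or $k=n-1$, where they share an endpoint. For other $k$, both paths lie in the square lattice on one side of the diagonal, and their endpoints alternate along the diagonal. They must therefore meet, a contradiction. This proves Theorem 2(b). ∎

To obtain Eq. (4), put $N=H+i\bar\gamma$. At the EP$n$ we have $N^n=0$. Because $N$ is tridiagonal, $\langle n|N^l|1\rangle$ vanishes for $l<n-1$ and equals $\prod_kJ_k$ for $l=n-1$.

*Closed-form family.—* The monic Jacobi polynomials satisfy $P_{k+1}=(y-a_k)P_k-u_kP_{k-1}$, where [21]

$$
\sum_{l=0}^{k-1}a_l=\frac{k(\beta-\alpha)}{2k+\alpha+\beta},\qquad
u_k=\frac{4k(k+\alpha)(k+\beta)(k+\alpha+\beta)}{(2k+\alpha+\beta)^2[(2k+\alpha+\beta)^2-1]}.
$$

These identities are rational in the parameters and remain valid at $\alpha=-n$, $\beta=n+\nu$. There, only the $l=n$ term survives in

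$$
P_n\propto\sum_{l=0}^n\binom{n+\alpha}{n-l}\binom{n+\beta}{l}(y-1)^l(y+1)^{n-l},
$$

so $P_n=(y-1)^n$. The substitution $x=C(y-1)/2$ turns the recurrence into (S3), with $d_k=C(a_{k-1}-1)/2$ and $J_k^2=-C^2u_k/4$. These are the parameters (6).

With $z=2k+\nu$, we have $4s_k/C=2n+2\nu-z-\nu(2n+\nu)/z$. This is concave in $k$, so the losses are monotone. By uniqueness in Theorem 1, these chains coincide with those of Theorem 2.

In the linear limit, $J_k^2=\bar\gamma^2k(n-k)/(n-1)^2$, and Eq. (5) gives $e^{-2(n-1)}$. For a single lossy level,

$$
\prod_k\frac{J_k^2}{\bar\gamma^2}=\prod_{k=1}^{n-1}\frac{n^2-k^2}{4k^2-1}=\frac{(2n-2)!!}{n\,(2n-3)!!}\sim\sqrt{\frac\pi n}.
$$

Stirling's formula then gives the asymptotic peak stated in the main text.

### Implementation Details

*Polarization.—* For a transition $j\to j-1$, the squared Clebsch–Gordan coefficients of the $\sigma^+$, $\pi$ and $\sigma^-$ components are in the ratio

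$$
(j-m)(j-m-1):2(j^2-m^2):(j+m)(j+m-1).
$$

Each has mean $(n-1)(n-2)/3$ over the manifold, which gives Eq. (7). Taking differences and partial sums yields

$$
\gamma_k-\gamma_{k+1}=\frac{6\bar\gamma\,[(\epsilon_+-\epsilon_\pi)(n-k-1)+(\epsilon_\pi-\epsilon_-)(k-1)]}{(n-1)(n-2)},
$$

$$
s_k=\frac{\bar\gamma\,k(n-k)\,[(3\epsilon_+-1)(n-k-1)+(1-3\epsilon_-)(k-1)]}{(n-1)(n-2)}.
$$

The two polarization ranges in the main text follow. Pure $\sigma^+$ light maximizes every $s_k$ at fixed $\bar\gamma$, so it is optimal by Theorem 2(b).

*The calcium examples.—* The losses (8) have $\boldsymbol s=\bar\gamma(2,\frac{14}5,\frac{27}{10},2,1)$. Equation (6) with $n=\nu=6$ and $C=16\bar\gamma/5$ has $\boldsymbol s=\bar\gamma(2,\frac{64}{25},\frac{12}5,\frac{64}{35},1)$, which is no larger in any entry. By Theorem 2(b), the peak for the losses (8) exceeds that of the linear gradient by at least the factor

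$$
\prod_{k=1}^5\frac{64(k+6)(k+12)}{(k+3)^2(2k+5)(2k+7)}
=\frac{52}{9}\cdot\frac{7168}{2475}\cdot\frac{240}{143}\cdot\frac{2048}{1911}\cdot\frac{11}{15}>22.07 .
$$

For the four-level example, set $\gamma_0=1$ and $b_k=J_k^2$. Then $\boldsymbol d=(2,0,-1,-1)$, and (S3) gives

$$
q_4=x^4+(b_1+b_2+b_3-3)x^2+(2b_1-b_2-2b_3-2)x+(b_1-2b_2+b_1b_3).
$$

The condition $q_4=x^4$ requires $b_2=8-4b_1$, $b_3=3b_1-5$ and $3b_1^2+4b_1-16=0$. The positive root gives Eq. (9).

*Assumptions and detection.—* As in Ref. [5], we assume the rotating-wave approximation, adiabatic elimination of $P_{3/2}$, and Zeeman splittings much larger than the loss rates. We also assume level shifts that make the adjacent RF transitions separately addressable. Reference [5] resolves three such transitions with AC Stark shifts, and the EP6 requires five.

About 6% of the decays from $P_{3/2}$ return to $D_{5/2}$ [22], which would contaminate a population measurement of the small signal (4). The coherence measurement of Chen *et al.* [4] avoids this background.

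Let $|r\rangle$ be an undriven $S_{1/2}$ level, taken at zero energy, and let $\Pi_D$ project onto the chain. Each jump operator $L_\mu$ maps the chain into a single manifold, so either $\Pi_DL_\mu=0$ or $L_\mu^\dagger|r\rangle=0$. The jump terms therefore drop out of the equation for $w=\Pi_D\rho|r\rangle$, leaving $\dot w=-iHw$. Starting from $(|1\rangle+|r\rangle)/\sqrt2$, the coherence $\langle n|\rho(t)|r\rangle$ equals one half of the amplitude (4).

## References

[1] E. J. Bergholtz, J. C. Budich, and F. K. Kunst, Rev. Mod. Phys. **93**, 015005 (2021).

[2] J. Höller, N. Read, and J. G. E. Harris, Phys. Rev. A **102**, 032216 (2020).

[3] Y. S. S. Patil *et al.*, Nature **607**, 271 (2022).

[4] Y.-Y. Chen *et al.*, *Quantum tomography of a third-order exceptional point in a dissipative trapped ion*, arXiv:2412.05870.

[5] Y. Li *et al.*, *Programmable simulation of high-order exceptional point with a trapped ion*, arXiv:2412.09776.

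[6] E. M. Graefe, U. Günther, H. J. Korsch, and A. E. Niederle, J. Phys. A **41**, 255206 (2008).

[7] S. M. Zhang, X. Z. Zhang, L. Jin, and Z. Song, *High-order exceptional points in supersymmetric arrays*, arXiv:2003.07510.

[8] H.-R. Schwarz, Z. Angew. Math. Phys. **7**, 473 (1956).

[9] Yu. Arlinskii and E. Tsekanovskii, J. Funct. Anal. **241**, 383 (2006), arXiv:math/0602033.

[10] K. Takata, A. Mock, M. Notomi, and A. Shinya, *Higher-order exceptional points unveiled by nilpotence and mathematical induction*, arXiv:2510.00623.

[11] M. Blattner, *Nilpotent tridiagonal matrices with entries in $\{-1,0,1\}$*, arXiv:2611.28952.

[12] K. Fan, Proc. Natl. Acad. Sci. USA **36**, 31 (1950).

[13] A. R. Amir-Moéz and A. Horn, Amer. Math. Monthly **65**, 742 (1958).

[14] L. Mirsky, J. London Math. Soc. **33**, 14 (1958).

[15] A. Givental, Amer. Math. Soc. Transl. Ser. 2 **180**, 103 (1997).

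[16] K. Rietsch, Nagoya Math. J. **183**, 105 (2006).

[17] N. O'Connell, Illinois J. Math. **57**, 883 (2013).

[18] J. Wiersig, *Rank-one loss maximizes the spectral response strength of passive full-order exceptional points*, arXiv:2610.31268.

[19] C. Garnett and B. L. Shader, Linear Algebra Appl. **436**, 4451 (2012).

[20] E. B. Curtis, D. Ingerman, and J. A. Morrow, Linear Algebra Appl. **283**, 115 (1998).

[21] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Chap. IV.

[22] R. Gerritsma *et al.*, Eur. Phys. J. D **50**, 13 (2008).
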